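\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nrc}{\mathsf{NRC}}
\newcommand{\get}{\mathsf{Get}}
\newcommand{\nrcget}{\nrc[\get]}
\newcommand{\sett}{\mathsf{Set}}
\newcommand{\unit}{\mathsf{Unit}}
\newcommand{\ur}{\mathcal U}
\newcommand{\rst}{{\upharpoonright}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}}
\renewcommand{\phi}{\varphi}

\title{Generating collection transformations\\ with a single interpolation argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transformation of nested relations can be programmed in the nested relational
calculus, $\nrc$, or specified by a formula that determines the output from the
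input. Benedikt and Pradic showed that an intuitionistic proof of this
determination can be turned into an $\nrc$ expression in polynomial time. By a
separate model-theoretic argument they showed that an expression exists even when
the determination holds only classically.

We derive both theorems from one induction over classical tableau proofs. We let
an interpolant mention certain variables private to one side, provided that it only
compares them with values computed from shared data. Set extensionality then becomes
one more case of the textbook interpolation algorithm. The extraction takes
polynomial time and needs no normal form for the tableau.
\end{abstract}

\section{Introduction}

\emph{Nested relations} are the values obtained from atomic data by repeatedly
forming tuples and sets. Their standard transformation language is the
\emph{nested relational calculus} $\nrc$ \cite{bntw}. Their natural specification
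language consists of the $\Delta_0$ formulas, in which every quantifier ranges over
the members of a set. A $\Delta_0$ formula $\Sigma(i,o,\vec a)$ \emph{implicitly
defines $o$ as a function of $i$} if
\[
\Sigma(i,o,\vec a)\wedge\Sigma(i,o',\vec a')\ \models\ o=o' \tag{$*$}
\]
over all nested relations, finite or infinite.

\begin{example}\label{ex:group}
Let $F$ be a set of pairs of atoms, and let $F[k]=\{v\mid\tup{k,v}\in F\}$. The
condition $s=F[k]$ is expressed by the formula
\[
\rho(k,s):=\big(\forall z\in s\ \exists\tup{u,v}\in F\ (u=k\wedge v=z)\big)\wedge
\big(\forall\tup{u,v}\in F\ (u\neq k\vee\exists z\in s\ z=v)\big).
\]
Let $\Sigma(F,G)$ be
\[
\big(\forall\tup{k,s}\in G\ (\rho(k,s)\wedge\exists\tup{u,v}\in F\ u=k)\big)\wedge
\big(\forall\tup{u,v}\in F\ \exists\tup{k,s}\in G\ k=u\big).
\]
This implicitly defines $G$ from $F$. An explicit definition is
$\{\tup{u,F[u]}\mid\tup{u,v}\in F\}$.
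\end{example}

The main result of Benedikt and Pradic \cite{bp} is that an explicit definition can
be extracted in polynomial time from an intuitionistic proof of $(*)$. They also
show that one exists whenever $(*)$ is true. We give a short common proof of these
two results, which appear below as Theorems~\ref{thm:int} and~\ref{thm:beth}.

The usual route to such a theorem is to split a proof of $(*)$ into a left half,
about $o$, and a right half, about $o'$, and to interpolate. The obstacle is that
the goal $o=o'$ belongs to neither half. Extensionality reduces it to further
comparisons between an object $x$ of one half and an object $y$ of the other.

We give each comparison to the half that owns $y$, and allow the interpolant to
mention $x$. However, the interpolant must treat alike all values of $x$ outside
some set computed in $\nrc$ from the shared variables. This restriction survives
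extensionality. The interpolants for $x\subseteq y$ and $y\subseteq x$ describe
sets $A$ and $B$ such that
\[
B\subseteq x\subseteq A\ \text{ on the left},\qquad
A\subseteq y\subseteq B\ \text{ on the right}.
\]
Hence ``$B\subsetneq A$ or $x=A=B$'' holds on the left, and fails on the right
when $x\neq y$. It tests $x$ only against $A$, so it is again an interpolant of the
permitted kind. The other cases are the familiar ones.

\myparagraph{Organization}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelims}
fixes notation. Section~\ref{sec:synth} contains the synthesis procedure.
Section~\ref{sec:conseq} deduces the two theorems by showing that each hypothesis
supplies a tableau, and Section~\ref{sec:conc} concludes. The only outside result we
use is K\"onig's lemma.

\section{Related work}\label{sec:related}

Obtaining Beth's theorem \cite{beth} from interpolation goes back to Craig
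\cite{craig}. Computing interpolants by induction on a cut-free proof is Maehara's
method \cite{maehara}; see \cite{fitting} for tableaux.

For nested relations, the intuitionistic result of \cite{bp} uses two inductions
on proofs. One gives ordinary interpolants, and the other uses them to build
$\nrc$ expressions. The idea of forming a set by comprehension over an interpolant
comes from there. The classical result of \cite{bp} reduces to schemas without
products, proves a variant of Gaifman's coordinatisation theorem by omitting types,
and translates the resulting interpretation into $\nrc$.

The closest work is that of Benedikt, Pradic and Wernhard \cite{pods,lmcs}, who made
the classical result effective; see also the survey \cite{survey}. We know of no
simpler treatment than theirs. Their polynomial bound is for a focused calculus. The
argument combines $\Delta_0$ interpolation, a Parameter Collection Theorem related
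to the theorem of Chang and Makkai \cite{chang,makkai}, and an induction on the
output type that transforms proofs along the way. Our extensionality case is akin to
the step of parameter collection that combines interpolants for the two directions
of an equivalence. What is new is an invariant under which this step can be taken
wherever it occurs in a proof, at any type. This removes the focusing, the induction
on the output type, and the separate interpolation and collection theorems.

Two of our devices have precedents elsewhere. Christ, Hoenicke and Nutz \cite{chn}
use auxiliary variables to interpolate across literals that mix the two vocabularies,
and our marked variables play a similar role. Representing all values outside a
known set by a generic one is familiar from the reduction of unrestricted
quantification to the active domain \cite{hullsu}.

\section{Preliminaries}\label{sec:prelims}

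\myparagraph{Nested relations}
The types are $T::=\ur\mid\unit\mid T\times T\mid\sett(T)$. The type $\ur$ denotes
an arbitrary set of \emph{Ur-elements}, $\unit$ denotes $\{()\}$, and the two
constructors denote product and power set.

\myparagraph{Nested relational calculus}
The expressions of $\nrc$, with their evident typing and semantics, are
\[
E::=x\mid()\mid\tup{E,E}\mid\pi_1E\mid\pi_2E\mid\emptyset\mid\{E\}\mid E\cup E
\mid E\setminus E\mid\textstyle\bigcup\{E\mid x\in E\}.
\]
The language $\nrcget$ adds an operation $\get$ that returns the member of a
singleton, and a default value on other sets. As in \cite{bp}, it is needed for
outputs such as a single Ur-element.

Booleans are the values of type $\sett(\unit)$. The expression
$\bigcup\{\{()\}\mid x\in E\}$ tests nonemptiness, and $E=E'$ holds when
$\{E\}\setminus\{E'\}$ is empty. Boolean connectives, inclusion, intersection,
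products, bounded quantifiers and comprehensions are therefore available with
polynomial overhead. For set-valued $E'$, the expression
$\bigcup\{E'\mid x\in\{E\}\}$ \emph{binds} $x$ to the value of $E$. This lets us use
a value many times while writing its expression once.

\myparagraph{$\Delta_0$ formulas}
Terms are built from variables and $()$ by pairing and projection. Formulas are
built from $\top$, $\bot$, and atoms $t=u$ and $t\neq u$ \emph{of type $\ur$}, using
$\wedge$, $\vee$, $\exists x\in t$ and $\forall x\in t$. Negation, membership and
equality at other types are definable.

It is convenient to remove pairing at the outset. Identify each value with the
tuple of its \emph{components}. An Ur-element or a set is its own only component,
$()$ has none, and a pair has the components of its two entries. Replace each
variable by one variable per component. Every term then reduces to a tuple of
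variables, every set is a set of tuples, and formulas take the form
\[
\phi::=x=y\ \mid\ x\neq y\ \mid\ \textstyle\bigwedge_j\phi_j\ \mid\ \bigvee_j\phi_j
\ \mid\ \exists\vec x\in y\ \phi\ \mid\ \forall\vec x\in y\ \phi ,
\]
with atoms of type $\ur$. Here $\top$ and $\bot$ are the empty conjunction and
disjunction. The conversion takes polynomial time, and $\nrc$ can take values apart
and reassemble them. We write the specification as $\Sigma(\vec i,\vec o,\vec a)$.

\section{Synthesizing transformations from classical proofs}\label{sec:synth}

\myparagraph{Proof system}
Besides $\Delta_0$ formulas, proofs contain membership atoms $\vec z\in y$ and
inequalities $x\neq y$ between set variables. We abbreviate
\[
\vec x\neq\vec y\ :=\ \textstyle\bigvee_j x_j\neq y_j,
\qquad\qquad
\vec x\notin y\ :=\ \forall\vec w\in y\ \ \vec x\neq\vec w .
\]
A \emph{tableau} is a tree of lists of formulas. Each child extends its parent as
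prescribed by one of the following rules, where $\|$ separates children.
\[
\begin{array}{c@{\qquad}l@{\qquad}l@{\qquad}l}
 & \text{the node contains} & \text{the children add} & \\ \hline
(\wedge) & \phi_1\wedge\dots\wedge\phi_n & \phi_1,\dots,\phi_n & \\
(\vee) & \phi_1\vee\dots\vee\phi_n & \phi_1\ \|\ \cdots\ \|\ \phi_n & \\
(\forall) & \forall\vec x\in y\ \phi\ \text{ and }\ \vec z\in y & \phi[\vec z/\vec x] & \\
(\exists) & \exists\vec x\in y\ \phi & \vec z\in y,\ \phi[\vec z/\vec x] & \vec z\text{ fresh}\\
(\neq) & x\neq y\text{ of set type} &
 \vec z\in x,\ \vec z\notin y\ \ \|\ \ \vec z\in y,\ \vec z\notin x & \vec z\text{ fresh}
\end{array}
\]
The first formula listed in each row is the \emph{principal} one. For variables of
type $\ur$, write $x\sim y$ if they are joined by a possibly empty chain of equations
of the node, read in either direction. The node is \emph{closed} if it contains some
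$x\neq y$ with $x\sim y$. A \emph{proof of functionality} is a finite tableau with root
\[
\Sigma(\vec i,\vec o,\vec a),\qquad\Sigma(\vec i,\vec o\,',\vec a'),\qquad\vec o\neq\vec o\,'
\]
in which each leaf is closed or is an application of $(\vee)$ to $\bot$. Rules may
be applied in any order. The size of a proof includes the types of its variables.

\begin{theorem}\label{thm:main}
From a proof of functionality for $\Sigma(i,o,\vec a)$ one can compute in polynomial
time an $\nrcget$ expression $E$ such that $E(i)=o$ whenever $\Sigma(i,o,\vec a)$
holds. If $o$ has set type, then $E$ is in $\nrc$.
\end{theorem}

We need three notions to state the invariant behind the theorem.

\myparagraph{The two sides of a proof}
Colour the variables of each node. At the root, $\vec i$ is \emph{common},
$\vec o,\vec a$ are \emph{left}, and $\vec o\,',\vec a'$ are \emph{right}. Fresh
variables introduced with $\vec z\in y$ take the colour of $y$. The \emph{marked}
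variables are $\vec o$ and those introduced by $(\neq)$.

Each occurrence of a formula is also given a side. An atom $\vec z\in y$ is on the
side of $y$, and on both sides if $y$ is common. At the root, the first copy of
$\Sigma$ is left and the other two formulas are right. A formula $\vec z\notin y$
added by $(\neq)$ is on the side of $y$, and likewise for $\vec z\notin x$. All other
formulas inherit the side of the principal formula. Every rule preserves the following
property, together with its mirror image.
\begin{quote}
$(\dagger)$ A right formula other than a membership atom is either a $\Delta_0$
formula whose free variables are right or common, or it has one of the forms
$x\neq y$, $\vec x\neq\vec y$, $\vec x\notin y$, where the $x$'s are marked left
variables and the $y$'s are right variables.
\end{quote}
In particular, no equation mixes left and right variables, and no marked variable
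is common.

\myparagraph{Separation}
Let $*$ be a new symbol, different from every value. A \emph{starred tuple} is a
tuple whose entries are values or $*$. A \emph{right view} of a node is an assignment
of
\begin{itemize}
\item a value to each right or common variable, and
\item a value or $*$ to each marked left variable,
\end{itemize}
that makes all right formulas true. This is meaningful by $(\dagger)$, since $*$ is
only ever tested for inequality with a value. \emph{Left views} are defined
symmetrically.

A \emph{predicate} at a node is a relation $\theta(\vec c\,;\vec m)$, where $\vec c$
lists the common variables, which take values, and $\vec m$ lists the marked
variables, which take values or $*$. It \emph{separates} the node if it is true in
every left view and false in every right view.

\myparagraph{Representing predicates in $\nrc$}
For a set $D$, put $D^*=D\cup\{*\}$, and let $m\rst D$ be $m$ if $m\in D$ and $*$
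otherwise. For tuples, $\vec m\rst\vec D$ is taken entrywise and
$\vec D^*=\prod_jD_j^*$. In $\nrc$ we code a value $v$ by $\{v\}$ and $*$ by
$\emptyset$, so that $m\rst D$ is just an intersection.

Given $\vec c$, call $\vec D$ a \emph{support} of $\theta$ if
$\theta(\vec c\,;\vec m)\Leftrightarrow\theta(\vec c\,;\vec m\rst\vec D)$ for all
$\vec m$. Enlarging the sets of a support gives a support. An $\nrc$ expression
$G(\vec c)$ \emph{represents} $\theta$ if
\[
\theta(\vec c\,;\vec m)\quad\Longleftrightarrow\quad
\vec m\rst\vec D=\vec d\ \text{ for some }\tup{\vec D,\vec d\,}\in G(\vec c).
\]
Having a representation amounts to having a test and a support:
\begin{itemize}
\item[(R1)] From the value of $G$, we can test $\theta$ in $\nrc$. We can also compute
a support, namely the entrywise union of the tuples $\vec D$ occurring in $G$.
\item[(R2)] If in $\nrc$ we can test $\theta$ and compute a support $\vec D$ from
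$\vec c$, then $\theta$ is represented by
$\{\tup{\vec D,\vec d\,}\mid\vec d\in\vec D^*,\ \theta(\vec c\,;\vec d\,)\}$.
\end{itemize}
It follows that a representation of $\theta$ yields one of $\neg\theta$.

\begin{lemma}[Interpolation with marked variables]\label{lem:main}
Every node of a proof of functionality is separated by a predicate that is
represented by an $\nrc$ expression. The expression can be computed in time
polynomial in the proof.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lemma gives a predicate $\theta(\vec i\,;\vec o)$ separating the root. Suppose
that $\Sigma(\vec i,\vec p,\vec q)$ holds. Setting $\vec o=\vec p$ and
$\vec a=\vec q$ gives a left view, so $\theta(\vec i\,;\vec p)$ is true. For any
starred tuple $\vec v\neq\vec p$, setting $\vec o\,'=\vec p$, $\vec a'=\vec q$ and
$\vec o=\vec v$ gives a right view, so $\theta(\vec i\,;\vec v)$ is false.

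Let $\vec D$ be the support from (R1). Since $\vec p\rst\vec D$ satisfies $\theta$,
it equals $\vec p$. The $\nrc$ expression
$\{\vec v\in\prod_jD_j\mid\theta(\vec i\,;\vec v)\}$ therefore returns $\{\vec p\}$.
Apply $\get$ to it, or take its union if the output is a set.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We work from the leaves to the root. Write $\theta_j$ and $G_j$ for the predicate
and the expression of the $j$th child. Exchanging the two sides and negating all
predicates preserves separation, so in each case we may choose the side of the
principal formula.

\myparagraph{Closed nodes}
Suppose that $x_0\neq x_k$ is a right formula and that $x_0,\dots,x_k$ is a chain of
equations. Let $\theta$ be the conjunction of $x_p=x_q$ over the maximal runs
$x_p,\dots,x_q$ of left equations. An endpoint of such a run occurs in a left
equation and also in a right formula. By $(\dagger)$ it is common, except that $x_0$
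may be marked. So $\theta$ is a predicate.

It holds in left views by transitivity. In a right view, $\theta$ and the right
equations would give $x_0=x_k$, so $\theta$ fails. If $x_0$ is marked and $x_0=x_q$
is a conjunct, take $\{x_q\}$ as the support set for $x_0$. Take $\emptyset$ for every
other marked variable, and apply (R2).

\myparagraph{Rules $(\wedge)$ and $(\forall)$}
The new formulas follow from formulas on their own side. For $(\forall)$ this uses
that $\vec z\in y$ is on the side of the principal formula, by $(\dagger)$. The node
and its child thus have the same views, and we keep $\theta_1$.

\myparagraph{Rule $(\vee)$, on the left}
A left view of the node is a left view of some child, and a right view is a right
view of every child. Take $\theta=\bigvee_j\theta_j$, represented by
$G_1\cup\dots\cup G_n$, or by $\emptyset$ if $n=0$.

\myparagraph{Rule $(\exists)$, on the left}
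Every left view extends to a left view of the child by choosing a witness
$\vec z\in y$. If $y$ is left, then $\vec z$ is left and unmarked. The right views
are then unchanged, and we keep $\theta_1$. If $y$ is common, a right view extended by
\emph{any} $\vec z\in y$ is a right view of the child. Take
$\theta=\exists\vec z\in y\ \theta_1$, represented by
$\bigcup\{G_1\mid\vec z\in y\}$.

\myparagraph{Rule $(\neq)$, on the right}
By $(\dagger)$, $x$ is a marked left variable and $y$ is a right variable. Both
children have the marked variables $\vec m,\vec z$. Given $\vec c$ and $\vec m$,
define sets of starred tuples
\[
A=\{\vec b\mid\theta_1(\vec c\,;\vec m,\vec b)\},\qquad
B=\{\vec b\mid\neg\theta_2(\vec c\,;\vec m,\vec b)\},
\]
and let
\[
\theta\quad:\Longleftrightarrow\quad B\subsetneq A\ \text{ or }\ x=A=B .
\]

\emph{Separation.} Extend a left view by $\vec z=\vec b$. The result is a left view
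of the first child if $\vec b\in x$, and of the second child if $\vec b\notin x$.
Hence $B\subseteq x\subseteq A$, and $\theta$ holds. Now extend a right view in the
same way. The result is a right view of the first child if $\vec b\notin y$, and of
the second child if $\vec b\in y$. Hence $A\subseteq y\subseteq B$. So $\theta$ could
hold only if $x=A=B=y$, whereas the view satisfies $x\neq y$.

\emph{Test.} Use (R1) to compute a joint support $(\vec D,\vec Z)$ of $\theta_1$ and
$\theta_2$, with $\vec D$ for $\vec m$ and $\vec Z$ for $\vec z$. The sets
$A'=A\cap\vec Z^*$ and $B'=B\cap\vec Z^*$ are computable in $\nrc$. We have
$\vec b\in A$ iff $\vec b\rst\vec Z\in A'$, and similarly for $B$. So the inclusions
between $A$ and $B$ are the same as those between $A'$ and $B'$. Moreover,
\begin{equation}\label{eq:star}
\text{if no tuple of $A'$ contains $*$, then } A=A'\subseteq\textstyle\prod_jZ_j ,
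\end{equation}
because then $\vec b\rst\vec Z=\vec b$ for each $\vec b\in A$. No value of $x$
contains a tuple with a $*$, so $x=A$ iff $x=A'$. We can therefore test $\theta$
using $A'$ and $B'$.

\emph{Support.} The sets $A$ and $B$ depend on $\vec m$ only through
$\vec m\rst\vec D$. Enlarge the entry of $\vec D$ belonging to $x$ by the members of
\[
\Big\{\,\{\vec b\in\textstyle\prod_jZ_j\mid\theta_1(\vec c\,;\vec d,\vec b)\}
\ \Big|\ \vec d\in\vec D^*\Big\},
\]
which is computable in $\nrc$ from $\vec c$. By \eqref{eq:star}, if $x=A$ then $x$ is
one of these members. Restricting $\vec m$ to the enlarged tuple thus changes neither
$A$, nor $B$, nor the truth of $x=A$. So the enlarged tuple supports $\theta$, and
(R2) applies.

\myparagraph{Complexity}
Whenever we use (R1), we first bind the value of the child's expression to a
variable, and all tests and supports refer to that variable. This is possible because
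the expression has only common variables free. The expression at a node thus
consists of one copy of each child's expression and additional text. That text,
types included, has size polynomial in the node. Summing over the nodes gives a
polynomial bound on the size of the result and on the time to write it.
\end{proof}

\begin{example}
In Example~\ref{ex:group}, apply $(\neq)$ to $G\neq G'$. The first child has marked
variables $\tup{k,s}\in G$ with $\tup{k,s}\notin G'$. The left side produces a common
pair $\tup{u,v}\in F$ with $u=k$, and the right side produces $\tup{k',s'}\in G'$ with
$k'=u$. The branch $k\neq k'$ closes, with predicate $k=u$. On the branch $s\neq s'$
we apply $(\neq)$ again. The natural refutations of its children give $A=B=F[u]$,
hence the predicate $s=F[u]$. The first child of the root therefore receives
\[
\exists\tup{u,v}\in F\ \ (k=u\wedge s=F[u]).
\]
The second child is symmetric, so the predicate at the root says that
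$G=\{\tup{u,F[u]}\mid\tup{u,v}\in F\}$.
\end{example}

\section{Intuitionistic proofs and arbitrary implicit definitions}\label{sec:conseq}

It remains to produce a tableau from each of the hypotheses considered in \cite{bp}.

\subsection{Intuitionistic proofs}

The calculus of \cite[Figure~2]{bp} derives sequents $\Theta;\Gamma\vdash\psi$. Here
$\Theta$ consists of membership atoms, $\Gamma$ consists of $\Delta_0$ formulas, and
the \emph{goal} $\psi$ is $t=u$, $t\subseteq u$ or $t\in u$. Read from conclusion to
premises, its right rules are as follows.
\begin{itemize}
\item An equality of pairs reduces to the equalities of their projections, and an
equality at $\unit$ is an axiom.
\item An equality of sets reduces to two inclusions. The goal $t\subseteq u$ reduces
to $z\in u$, with $z\in t$ added to $\Theta$ for a fresh $z$.
\item The goal $t=u$ at type $\ur$ reduces to $u\in z$, with $t\in z$ added to
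$\Theta$ for a fresh $z$.
\item If $t\in v$ is in $\Theta$, the goal $u\in v$ reduces to $t=u$ when $u$ is a set.
It is an axiom when $t$ and $u$ are the same term of type $\ur$.
\end{itemize}
The other rules apply only when the goal is a membership. They are contraction;
the left rules for $\wedge,\vee,\bot,\exists,\forall$, with quantifier bounds recorded
in $\Theta$; an axiom for $t\neq t$ in $\Gamma$; substitution of $y$ for $x$ throughout
the sequent, given $x=y$ in $\Gamma$; and rules $\times_\beta$ and $\times_\eta$,
which reduce $\pi_j\tup{t_1,t_2}$ to $t_j$ and replace a variable by a pair of fresh
ones.

\begin{theorem}[{\cite[Section~4]{bp}}]\label{thm:int}
From a derivation of $\Sigma(i,o,\vec a),\Sigma(i,o',\vec a')\vdash o=o'$ in this
calculus one can compute in polynomial time an $\nrcget$ expression $E$ such that
$E(i)=o$ whenever $\Sigma(i,o,\vec a)$ holds.
\end{theorem}

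\begin{proof}
We read the derivation as a tableau and apply Theorem~\ref{thm:main}. Assume that
all fresh variables are distinct, and pass to components. Then $\times_\beta$ does
nothing and $\times_\eta$ only renames variables, so both can be ignored.

Consider the fresh set $z$ in the rule for equality at $\ur$. Above that rule, $z$
never enters $\Gamma$, the only atom mentioning it is $t\in z$, and the goal stays
$u\in z$, up to substitutions in $t$ and $u$. We drop this atom and take the
\emph{negated goal} in that part of the derivation to be the inequality between $t$
and $u$. Elsewhere, the negated goal of $t\in u$ is $\vec t\notin u$, and that of
$t=u$ is $\vec t\neq\vec u$ or $\vec u\neq\vec t$.

Starting at the root, we maintain that each member of $\Theta$ and $\Gamma$, and the
negated goal, occurs in the current tableau node up to replacing variables of type
$\ur$ by $\sim$-equivalent ones.
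\begin{itemize}
\item Contraction and substitution need no step, since a substitution exchanges
$\sim$-equivalent variables.
\item The left rules for $\wedge,\vee,\bot,\exists,\forall$ are the corresponding
tableau rules. The axiom for $t\neq t$ gives a closed node.
\item An equality goal is necessarily split into its components by the rules for pairs
and $\unit$. One use of $(\vee)$ does the same. At a set component, the equality rule
is necessarily followed by the inclusion rule in both premises, and together they form
$(\neq)$. At a component of type $\ur$ the negated goal is already present. If the
membership axiom is later used for this goal, the node is closed.
\item For any other goal $u\in v$ treated using $t\in v$, rule $(\forall)$ adds
$\vec u\neq\vec t$. This is the negated goal of the premise. In the case of the
axiom, $(\vee)$ then gives a closed node.
\end{itemize}
Each inference costs a bounded number of tableau steps, so the translation takes
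polynomial time.
\end{proof}

\subsection{Arbitrary implicit definitions}

\begin{theorem}[{\cite[Section~6]{bp}}]\label{thm:beth}
If a $\Delta_0$ formula $\Sigma(i,o,\vec a)$ implicitly defines $o$ as a function of
$i$, then there is an $\nrcget$ expression $E$ such that $E(i)=o$ whenever
$\Sigma(i,o,\vec a)$ holds.
\end{theorem}

This is the formulation of \cite{lmcs}. In \cite{bp} the conclusion is also phrased
with $\Delta_0$ interpretations, through a separate equivalence between the two
languages that we do not need.

\begin{proof}
By Theorem~\ref{thm:main} it suffices to find a proof of functionality, which we do by
the standard completeness argument. Expand the root fairly, stopping at closed nodes.
If this does not produce a proof, K\"onig's lemma gives a finite or infinite branch
with no closed node on which every applicable rule has been applied. Let $H$ be the
set of formulas on the branch. It does not contain $\bot$.

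Interpret each variable of type $\ur$ by its $\sim$-class in $H$. By recursion on
types, interpret a set variable $y$ by the set of values of those $\vec z$ for which
$\vec z\in y$ is in $H$. The equations and membership atoms of $H$ are then true. So
are its inequalities at type $\ur$, since no node is closed.

The inequalities at set types are true by induction on the type. If $x\neq y$ is in
$H$, then up to symmetry so are $\vec z\in x$ and $\vec z\notin y$ for some $\vec z$.
For each atom $\vec w\in y$ of $H$, some $z_j\neq w_j$ is in $H$, and it is true by
induction. So the value of $\vec z$ lies in $x$ but not in $y$.

All other formulas of $H$ are true by induction on their structure. For
$\forall\vec x\in y$ we use that every member of $y$ is named by an atom of $H$. The
root is thus satisfied by nested relations, contradicting $(*)$.
\end{proof}

\section{Conclusion}\label{sec:conc}

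The intuitionistic synthesis theorem and the classical definability theorem both
follow from Lemma~\ref{lem:main}. The lemma departs from ordinary interpolation in one
respect: an interpolant may mention a marked variable as long as its dependence on
that variable has a support computable in $\nrc$. Extensionality creates new
supports from old ones, and the support at the root contains the output.

As a by-product, polynomial time extraction holds for every tableau of
Section~\ref{sec:synth}, without the focusing discipline of \cite{pods,lmcs}. As in
the earlier work, the bound is in terms of a cut-free proof, and functionality must
hold on infinite instances as well as finite ones.

\end{document}
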